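\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Remark}[Lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T^n}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\HH}{\mathcal H^{n-1}}
\newcommand{\nn}{\mathbf n}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{The slow time limit of the singularly perturbed\\ Perona-Malik equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

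\begin{abstract}
We prove that, in the slow time scale, solutions of the fourth order regularization of the Perona-Malik equation with well prepared initial data converge to piecewise constant functions, whose plateaus move vertically by the gradient flow of the $\Gamma$-limit of the energies. The convergence is global in time, through all collisions of plateaus. In dimension one this establishes the law of motion conjectured by Bellettini and Fusco. In dimension two the result holds whenever the initial jump set is a finite union of disjoint smooth closed curves. From dimension three on, the corresponding statement is false; we show that it remains true for ordered plateaus in dimension three, and for two plateaus in every dimension. The proof rests on a log-Lipschitz estimate of the first variation in terms of the energy excess.
\end{abstract}

\section{Introduction}\label{secint}

The subject of this paper is the long time behaviour of a singular perturbation of the Perona-Malik equation, which we show to be governed by a finite system of ordinary differential equations.

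Let $\T:=\R^n/\Z^n$. For $\nu\in(0,1]$ set $L_\nu:=\log(1+\nu^{-2})$ and
\begin{equation}\label{Fnu}
F_\nu(u):=\frac12\int_{\T}\Big[\nu^3|\nabla^2u|^2+\frac{1}{\nu L_\nu}\log(1+|\nabla u|^2)\Big]\,dx,\qquad u\in H^2(\T).
\end{equation}
The $\Gamma$-limit of these functionals as $\nu\to0^+$ was found by Bellettini and Fusco \cite{BF} for $n=1$, and by Bellettini, Chambolle and Goldman \cite{BCG} for every $n$.\footnote{We use the euclidean norm of the hessian, which produces the usual biharmonic term in the equation. The paper \cite{BCG} works in a bounded domain with another matrix norm; the cost of a jump is the same.} It is finite only on pure jump functions, and on them it equals
\begin{equation}\label{limit}
\cF(u):=\sigma\int_{J_u}|u^+-u^-|^{1/2}\,d\HH,\qquad \sigma:=\sqrt{8/3}.
\end{equation}
Both papers were motivated by the $L^2$-gradient flow of $F_\nu$,
\begin{equation}\label{flow}
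\partial_tu=-\nu^3\Delta^2u+\frac1{\nu L_\nu}\dive\Big(\frac{\nabla u}{1+|\nabla u|^2}\Big).
\end{equation}
This is the Perona-Malik equation \cite{PM}, regularized by the term $-\eps^2\Delta^2u$ with $\eps^2=\nu^4L_\nu$, and observed at the large times $t/(\nu L_\nu)$.

Here we pass to the limit in \eqref{flow}. Let $u^0$ be constant on each connected component $E_i$ of the complement of a smooth compact hypersurface, not necessarily connected. Take any initial data $u^0_\nu\to u^0$ in $L^2$ with $F_\nu(u_\nu^0)\to\cF(u^0)$. For $n\le2$ we prove (Theorem \ref{main}) that the solutions converge in $L^2$, uniformly for $t\in[0,+\infty)$, to $\sum_is_i(t)1_{E_i}$, where
\begin{equation}\label{ode}
|E_i|\,\dot s_i=\frac\sigma2\sum_{j\ne i}\HH(\partial E_i\cap\partial E_j)\,\frac{s_j-s_i}{|s_j-s_i|^{3/2}},
\end{equation}
and adjacent plateaus merge when they reach the same height. The restriction on the dimension is necessary. For $n\ge3$, distant plateaus can be tied together by tubes of vanishing energy, and the statement fails (Proposition \ref{sharp}). We prove that it still holds if $n=3$ and the plateaus are ordered like the steps of a staircase, and for every $n$ if there are two plateaus. The convergence of the initial energies cannot be replaced by their boundedness, even for $n=1$.

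For $n=1$ the law \eqref{ode} was conjectured in \cite{BF}, on the basis of the $\Gamma$-limit and of numerical experiments. Colombo and Gobbino \cite{CG1} pointed out that no convergence result was known, even before the first collision, and asked about higher dimensions. The $n$-dimensional problem is also raised in \cite{BCG}, where the $\Gamma$-convergence theorem is presented as a preliminary step towards it. To our knowledge, the slow time limit has been established only for other regularizations: the one-dimensional semi-discrete scheme \cite{BNP,CG1}, which gives different exponents, and a second order regularization which leads to the total variation flow \cite{CG2}. For the energies \eqref{Fnu} and their higher order variants there are by now refined static results, see \cite{GP,BrFo}. The limit in the original time scale is a different question, the object of a conjecture of De Giorgi \cite{DG}; for $n=1$, compactness in that scale was recently obtained by Caselli, Freguglia and Picenni \cite{CFP}.

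The abstract convergence theorem of \cite{CG2} does not apply to $F_\nu$, as is observed there, and \eqref{flow} has no maximum principle. We follow in time the excess $\rho$ of the energy over its expected value, as in the scheme of Sandier and Serfaty \cite{SS} and in relative energy methods for phase fields \cite{FLS}. The growth of $\rho$ is determined by the error in the flux through the interfaces. Closeness to the optimal profile suggests an error of order $\sqrt\rho$, which would allow $\rho$ to leave zero. The heart of the paper is the bound $\rho|\log\rho|$ (Proposition \ref{firstvar}), which does not.

This bound has two ingredients. The first (Lemma \ref{equi}) is an equipartition inequality, linear in the excess. As in the theory of phase transitions (see for instance \cite{HT}) it comes from the stress tensor, which here is almost divergence free only at a mesoscopic scale. The second (Lemma \ref{steep}) allows us to test the equation with nonlinear functions of $u$, in order to separate the interfaces from each other. Nonlinear compositions behave badly in second order Sobolev spaces \cite{Da}, and the resulting cubic term is not bounded by the energy. Where it is large, we cancel it by an inner variation.

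The paper is organized as follows. Section \ref{secnot} fixes the notation and defines the limit evolution. Section \ref{secone} contains estimates along lines and curves. In Section \ref{secn} we prove the two lemmas just described, and in Section \ref{secconv} the convergence theorem and its sharpness.

\section{Notation}\label{secnot}

Functions on $\T$ are identified with periodic functions on $\R^n$. The norm and the scalar product of $L^2(\T)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. For a symmetric matrix $A$ we write $A[\omega]:=A\omega\cdot\omega$. We refer to \cite{AFP} for $BV$ functions. The parameter $\nu$ is always assumed to be small. Constants $C$ never depend on $\nu$, and $o(1)$ denotes a quantity which tends to zero as $\nu\to0^+$, uniformly among the functions satisfying the hypotheses at hand.

\subsection{Densities and first variations}

Set
\[
w(q):=\frac{\log(1+q^2/\nu^2)}{L_\nu},\qquad \delta:=\frac1{L_\nu}.
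\]
The function $w$ is increasing and is concave with respect to $q^2$. Moreover $1/2\le w(\delta)\le1$ and $w(\delta)\to1$. Since $w(q)/q$ first increases and then decreases, its minimum on $[\nu^{3/2},\delta]$ is attained at an endpoint, and therefore
\begin{equation}\label{smallq}
q\le\nu^{3/2}+2\delta\,w(q),\qquad 0\le q\le\delta .
\end{equation}
For $u\in C^\infty(\T)$ we define
\begin{gather*}
P:=\frac{\nu^3}2(\nabla^2u)^2,\qquad W:=\frac{w(\nu|\nabla u|)}{2\nu},\qquad Z:=\frac1{\nu L_\nu}\,\frac{\nabla u\otimes\nabla u}{1+|\nabla u|^2},\\
e:=\tr P+W,\qquad d:=2\tr P+\tr Z,\qquad \Theta:=\nu^3\,\nabla^2u[\nabla u],
\end{gather*}
so that $F_\nu(u)=\int e$. A point is called \emph{flat} if $\nu|\nabla u|\le\delta$ there. We have
\begin{equation}\label{ZW}
\tr Z\le2W,\quad d\le2e;\qquad\quad W\ge\frac1{4\nu},\quad \tr Z\le4\delta W\quad\text{at nonflat points}.
\end{equation}
In particular, the set of nonflat points has measure at most $4\nu F_\nu(u)$.

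We denote by $\xi$ the $L^2$-gradient of $F_\nu$ at $u$, so that \eqref{flow} reads $\partial_tu=-\xi$ and
\begin{equation}\label{outer}
\langle\xi,\varphi\rangle=\int\Big[\nu^3\nabla^2u:\nabla^2\varphi+\frac1{\nu L_\nu}\,\frac{\nabla u\cdot\nabla\varphi}{1+|\nabla u|^2}\Big]dx.
\end{equation}
On an open set where $\varphi=g(u)$, the integrand equals $g'(u)\,d+g''(u)\,\Theta$. If $X$ is a smooth vector field, the choice $\varphi=X\cdot\nabla u$ and an integration by parts give the inner variation formula
\begin{equation}\label{inner}
\langle\xi,X\cdot\nabla u\rangle=\int\Big[(4P+Z-e\,{\rm Id}):\nabla X+\nu^3\sum_l\partial_lu\;\nabla^2u:\nabla^2X^l\Big]dx.
\end{equation}
By standard semilinear parabolic theory, for each datum in $H^2(\T)$ equation \eqref{flow} has a unique solution in $C([0,+\infty);H^2(\T))$. It is smooth for $t>0$, and
\begin{equation}\label{dissip}
\frac{\rm d}{{\rm d}t}F_\nu(u)=-\|\xi\|^2,\qquad \frac{\rm d}{{\rm d}t}\|u-\alpha\|^2=-2\int d\le0\quad\text{for all }\alpha\in\R.
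\end{equation}

\subsection{Plateau functions and their evolution}\label{subplat}

Let $\Gamma\subset\T$ be a compact smooth embedded hypersurface without boundary (a finite set if $n=1$), possibly empty or disconnected. Let $E_1,\dots,E_k$ be the connected components of $\T\setminus\Gamma$, and let $V\subset L^2(\T)$ be the space of the functions $s=\sum_is_i1_{E_i}$. We call $u^0\in V$ a \emph{plateau function}, with plateaus $E_i$, if it jumps at every point of $\Gamma$. We then set
\[
\Gamma_{ij}:=\partial E_i\cap\partial E_j,\qquad A_{ij}:=\HH(\Gamma_{ij}),\qquad \cI:=\{(i,j):\Gamma_{ij}\ne\emptyset,\ u^0_i<u^0_j\}.
\]
We say that $u^0$ is \emph{ordered} if the plateaus can be numbered so that $\cI=\{(i,i+1):1\le i<k\}$. On the open cone $V_*:=\{s\in V:s_i<s_j\text{ for all }(i,j)\in\cI\}$, the restriction $f$ of $\cF$ to $V$ is the smooth function
\[
f(s)=\sigma\sum_{(i,j)\in\cI}A_{ij}(s_j-s_i)^{1/2}.
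\]
System \eqref{ode} is $\dot s=-\nabla f(s)$, where the gradient refers to the scalar product of $L^2$.

Suppose that $u^0$ is not constant, let $\alpha$ be its mean, and let $\bar u:[0,T_1)\to V_*$ be the maximal solution starting from $u^0$. By homogeneity,
\[
\frac{\rm d}{{\rm d}t}\|\bar u-\alpha\|^2=-f(\bar u)\le-C^{-1}\|\bar u-\alpha\|^{1/2},
\]
hence $T_1<+\infty$. Since $\int_0^{T_1}\|\partial_t\bar u\|^2\le f(u^0)$, the limit $\bar u(T_1)\in\partial V_*$ exists. It is a plateau function with fewer plateaus, and it is ordered if $u^0$ is. We restart from it. After finitely many steps we reach the constant $\alpha$, which we keep for all later times. The resulting curve $\bar u$ is the \emph{plateau evolution} of $u^0$. The function $\cF(\bar u(t))$ is continuous, and $\int_0^\infty\|\partial_t\bar u\|^2=\cF(u^0)$.

A family $(u_\nu^0)\subset H^2(\T)$ is \emph{well prepared} for $u^0$ if
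\[
u_\nu^0\to u^0\ \text{in }L^2(\T),\qquad \limsup_{\nu\to0^+}F_\nu(u^0_\nu)\le\cF(u^0).
\]
Such families exist. As in \cite[Section 5]{BCG}, it is enough to replace each jump of size $h$ by the profile $h(3y^2-2y^3)$, $y\in[0,1]$, where $y$ is the signed distance from the interface divided by $\nu\sqrt{6h}$.

\section{One-dimensional estimates}\label{secone}

Let $u\in C^\infty(\T)$. Consider a smooth arc parametrized by arclength, with unit tangent $\omega$, and set $q:=\nu|\nabla u|$ along it. If the arc is straight we may also take $q:=\nu|\partial_\omega u|$. In both cases $|q'|\le\nu|\nabla^2u\,\omega|$. An \emph{excursion} is a bounded open interval $J$ on which $q>\delta$, with $q=\delta$ at both ends. We put
\[
l_J:=\frac{|J|}\nu,\qquad H_J:=\frac1\nu\int_J(q-\delta),\qquad e_\omega:=P[\omega]+W1_{\{\nu|\nabla u|>\delta\}}\le e.
\]
An integration by parts and the Cauchy-Schwarz inequality give $\nu\int_J|q'|^2\ge12H_J^2/l_J^3$. Hence
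\begin{equation}\label{exc}
\int_Je_\omega\ge w(\delta)\Big(\frac{6H_J^2}{l_J^3}+\frac{l_J}2\Big)\ge w(\delta)\,\sigma\sqrt{H_J}.
\end{equation}
By \eqref{smallq} and \eqref{ZW},
\begin{equation}\label{rest}
\frac q\nu\le\frac{(q-\delta)_+}\nu+\nu^{1/2}+4\delta W.
\end{equation}
Let now $I$ be an arc of bounded length with flat endpoints, take $q=\nu|\nabla u|$, and set $E:=\int_Ie$. From \eqref{exc}, \eqref{rest} and the inequality $\nu|\nabla^2u|\le2e$, valid at nonflat points, we get
\begin{gather}
\osc_Iu\le\sum_JH_J+o(1)(1+E),\qquad \sigma\sum_J\sqrt{H_J}\le(1+o(1))E,\label{sumH}\\
\sigma(\osc_Iu)^{1/2}\le E+o(1)(1+E),\qquad \max_I\nu|\nabla u|\le\delta+2E.\label{osc}
\end{gather}

The next lemma is a localized form of the lower bound of \cite{BF,BCG}. We call $\Psi:\R\to\R$ \emph{admissible} if it is bounded and Lipschitz, and $|\Psi(t)-\Psi(t')|\le\sigma|t-t'|^{1/2}$ for all $t,t'$. For example, $\sigma h^{-1/2}$ times the truncation to an interval of length $h$ is admissible.

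\begin{Lemma}[{\bf Lower bound}]\label{lower}
Let $\Psi$ be admissible, let $\omega$ be a unit vector and let $\psi\in C^1_c(\R^n)$. Then
\[
\Big|\int\psi\,\partial_\omega\Psi(u)\Big|\le\int|\psi|\,e_\omega+C\int\Big(o(1)|\psi|\,e+\nu|\nabla\psi|\,e+\nu^{1/2}|\psi|\Big),
\]
where $C$ depends only on the supremum and the Lipschitz constant of $\Psi$. If $\Psi$ is monotone and $\psi\ge0$, the same bound holds for $\int\psi\,|\partial_\omega\Psi(u)|$.
\end{Lemma}

\begin{proof}
By Fubini's theorem we may argue on a line parallel to $\omega$, with $q=\nu|\partial_\omega u|$. Since $u$ is bounded, $\{q>\delta\}$ is a union of excursions. Outside them we use \eqref{rest}. On an excursion $J$ the function $u$ is monotone and varies by $H_J+\delta l_J$. By \eqref{exc}, the increment of $\Psi(u)$ on $J$ is at most $(1+C\,o(1))\int_Je_\omega$ in modulus. Let $\psi_0$ be a value of $\psi$ on $\overline J$ with least modulus. Integrating $(\psi-\psi_0)\Psi(u)'$ by parts, we find
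\[
\Big|\int_J\psi\,\Psi(u)'\Big|\le(1+C\,o(1))\int_J|\psi|\,e_\omega+2\sup|\Psi|\int_J|\psi'|.
\]
We conclude because $1\le4\nu e$ on $J$. Under the last assumptions of the lemma, $\psi\,\Psi(u)'$ has constant sign on $J$.
\end{proof}

Given $\alpha<\beta$ and $\eta,K>0$, we denote by $G(\alpha,\beta,\eta)$ the set of points where
\begin{equation}\label{good}
\min\{u-\alpha,\beta-u\}>2\eta,\quad \nu^2|\nabla u|^2\le K\min\{u-\alpha,\beta-u\},\quad \nu^2|\nabla^2u|\le K.
\end{equation}
The constant $K$ is the one provided by the following lemma.

\begin{Lemma}[{\bf Almost optimal transitions}]\label{profile}
For every $M\ge1$ there are $K,C$ with the following property. Let $h:=\beta-\alpha\in[1/M,M]$, and let $I$ be a segment with flat endpoints, parametrized by arclength $t\in[-r,r]$, with $r\le1$. Let $c(t):=\alpha$ for $t<0$, $c(t):=\beta$ for $t>0$, and
\begin{gather*}
E:=\int_Ie,\qquad \tau:=|u(-r)-\alpha|^{1/2}+|u(r)-\beta|^{1/2},\\
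D:=|E-\sigma\sqrt h|+\tau^2,\qquad \mu:=\int_I|u-c|^2.
\end{gather*}
Then, for every $\eta>0$,
\begin{align}
E-\sigma\sqrt h&\ge D-C\tau^2-o(1),\label{pa}\\
\int_I|t|\,e&\le C(rD+\mu)+o(1),\label{pb}\\
\int_I|u-c|^{1/2}&\le C(D+\tau+\mu)+o(1),\label{pc}\\
\int_{I\setminus G(\alpha,\beta,\eta)}e&\le C(D+\tau+\sqrt\eta)+o(1).\label{pd}
\end{align}
\end{Lemma}

\begin{proof}
Inequality \eqref{pa} is trivial if $E\ge\sigma\sqrt h$. Otherwise it follows from \eqref{osc}, since $\osc_Iu\ge h-\tau^2$. Let $D_0>0$ be a small constant depending on $M$. If $D\ge D_0$, then $1+E\le CD$ and the other inequalities are immediate. So we assume $D<D_0$.

\smallskip
{\it Step 1}. Let $J$ be an excursion of $\nu|\nabla u|$ for which $H_J$ is maximal. By \eqref{sumH},
\[
h-\tau^2-o(1)\le\sqrt{H_J}\,\big(E/\sigma+o(1)\big),
\]
so that $\sqrt{H_J}\ge\sqrt h-CD-o(1)$. Then \eqref{exc} gives
\begin{equation}\label{outside}
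\int_{I\setminus J}e\le CD+o(1),\qquad C^{-1}\le l_J\le C.
\end{equation}
Put $\vartheta:=D+\tau+o(1)$, where the last term is positive and tends to zero so slowly that $\vartheta^2$ exceeds $\delta$ and all the infinitesimals below. We apply \eqref{osc} to $I$ and to the two components of $I\setminus J$. This gives $|u-\alpha|\le C$ on $I$, and
\[
|u-\alpha|\le C\vartheta^2\ \text{ to the left of }J,\qquad |u-\beta|\le C\vartheta^2\ \text{ to the right of }J.
\]
In particular $|u-c|\ge h/2$ between $0$ and $J$, so that $|t|\le C\mu+o(1)$ on $J$. Together with \eqref{outside}, these facts prove \eqref{pb} and \eqref{pc}.

\smallskip
{\it Step 2}. We parametrize $J$ by $y\in(0,l)$, where $l=l_J$ and $dt=\nu\,dy$. Let $H$ be the increment of $u$ on $J$, so that $|H-h|\le C\vartheta^2$, and set
\[
q_0(y):=\frac{6H}{l^3}\,y(l-y),\qquad R:=\nu^2\nabla^2u-q_0'\,\omega\otimes\omega.
\]
The $y$-derivative of $\nu\nabla u-q_0\omega$ is $R\omega$. The function $\nu\partial_\omega u-q_0$ has zero mean and has modulus at most $\delta$ at the endpoints. Since $q_0''$ is constant, it follows that $\int_0^lq_0'R[\omega]\,dy=O(\delta)$. Therefore
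\[
\int_Je=\frac{6H^2}{l^3}+\frac l2+\frac12\int_0^l\Big(|R|^2+w(\nu|\nabla u|)-w(\delta)\Big)dy+o(1).
\]
The first two terms add up to at least $\sigma\sqrt H$, and $w(\nu|\nabla u|)\ge w(\delta)$ on $J$. So the last integral, and with it $\int_0^l|R|^2$, is at most $C\vartheta$. Two consequences follow. A measurable set $A\subset(0,l)$ carries energy at most $C(|A|+\vartheta)$. And $\nu^2|\nabla^2u|\le C$ outside the set $\{|R|>1\}$, whose measure is at most $C\vartheta$.

Let $y_*:=\min\{y,l-y\}$ and $u_*(y):=\alpha+h\big(3(y/l)^2-2(y/l)^3\big)$. Integrating from the nearest endpoint, we obtain
\[
|\nu\nabla u-q_0\omega|\le\delta+C\sqrt{\vartheta y_*},\qquad |u-u_*|\le C\big(\vartheta^2+\sqrt\vartheta\,y_*^{3/2}\big).
\]
Moreover $q_0\le Cy_*$ and $\min\{u_*-\alpha,\beta-u_*\}\ge y_*^2/C$. If $C_1$ is large and $y_*\ge C_1(\vartheta+\sqrt\eta)$, we deduce that
\[
\nu|\nabla u|\le Cy_*,\qquad \min\{u-\alpha,\beta-u\}\ge y_*^2/C>2\eta.
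\]
Thus, for a suitable $K$, conditions \eqref{good} hold outside a set of values of $y$ of measure at most $C(\vartheta+\sqrt\eta)$. With \eqref{outside}, this gives \eqref{pd}.
\end{proof}

\section{The $n$-dimensional case: inner variations}\label{secn}

The two results of this section are static. They use the equation only through a bound on $\|\xi\|$.

For the optimal transition of size $h$, the integrals of $e$ and of $2d$ both tend to $\sigma\sqrt h$. The first lemma will show that in general the error in the second integral is at most linear in the error in the first.

\begin{Lemma}[{\bf Equipartition}]\label{equi}
Fix $M,\Lambda\ge1$, $Y\in C^1(\T;\R^n)$ and $\zeta\in C(\T)$ with $|Y|\le\zeta$. Let $u\in C^\infty(\T)$ satisfy $F_\nu(u)+\|\xi\|\le\Lambda$. Let $\alpha\in\R$, $h\in[1/M,M]$ and
\[
\Phi(t):=\sigma h^{-1/2}\min\{(t-\alpha)_+,h\}.
\]
Then, both for $\kappa:=2d$ and for $\kappa:=\frac54e-\frac12d$,
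\[
\int Y\cdot\nabla\Phi(u)\le\int\zeta\,\kappa+o(1).
\]
\end{Lemma}

\begin{proof}
We may take $\alpha=0$. Note that $0\le\kappa\le4e$ by \eqref{ZW}. Let $\ell:=\nu^{3/4}$, let $\psi\in C_c^\infty(B_1)$ be a nonnegative even mollifier, and $\psi_\ell:=\ell^{-n}\psi(\cdot/\ell)$. We claim that, for every $\theta>0$ and $\nu$ small,
\begin{equation}\label{claim}
|\psi_\ell*\nabla\Phi(u)|(x)\le\psi_\ell*\kappa(x)+\theta\,\ell^{-n}\int_{B_{3\ell}(x)}(e+\xi^2+1),\qquad x\in\T.
\end{equation}
The lemma follows by integrating \eqref{claim} against $\zeta$, because $\psi_\ell*\dive Y\to\dive Y$ and $\psi_\ell*\zeta\to\zeta$ uniformly.

Suppose that \eqref{claim} fails along a sequence $\nu\to0^+$, with $u$, $x$ and $h$ depending on $\nu$. We pass to subsequences without mention; in particular $h$ converges. Put $v(y):=u(x+\ell y)$ and $\hat v:=\min\{v_+,h\}$. From now on $e,d,\kappa,P,Z,W$ are regarded as functions of $y$ and are multiplied by $\ell$. With $E:=\int_{B_3}e\,dy$, we have
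\begin{equation}\label{contra}
\Big|\int\Phi(\hat v)\nabla\psi\,dy\Big|>\int\psi\,\kappa\,dy+\theta\Big(E+\ell+\ell\int_{B_3}\xi^2dy\Big).
\end{equation}
The left hand side is bounded, hence so are $E$ and $\ell\int_{B_3}\xi^2$. For fixed $\Psi$ and a fixed test function supported in $B_3$, the error term of Lemma \ref{lower} becomes $o(E+\ell)$ in the new variables. In particular
\begin{equation}\label{bv}
\int_{B_2}|\nabla\hat v|\le C(E+\ell).
\end{equation}

{\it Step 1}. We exclude that $E\to0$. Let $m$ be a median of $\hat v$ in $B_1$ and fix $t>0$. Lemma \ref{lower}, applied to the truncation to $[m-t,m+t]\cap[0,h]$, and Poincar\'e's inequality give
\[
\int_{B_1}\min\{|\hat v-m|,t\}\le C\sqrt t\,E+o(E+\ell).
\]
If $E\to0$, then by \eqref{bv} and the inequalities of H\"older and Sobolev,
\[
\int_{B_1}(|\hat v-m|-t)_+\le C\,|B_1\cap\{|\hat v-m|>t\}|^{1/n}(E+\ell)=o(E+\ell).
\]
For $t$ small, these two estimates contradict \eqref{contra}. So we may assume that $E$ has a positive limit.

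\smallskip
{\it Step 2}. The densities $e,d,\kappa,P,Z$ converge weakly$^*$ in $B_2$ to measures, which we mark with a bar. Let $\bar W_0$ and $\bar W_1$ be the limits of the restrictions of $W$ to the flat and to the nonflat points. By \eqref{ZW},
\begin{equation}\label{measures}
\bar e=\tr\bar P+\bar W_0+\bar W_1,\qquad \bar d=2\tr\bar P+\tr\bar Z,\qquad \tr\bar Z\le2\bar W_0.
\end{equation}
We show that
\begin{equation}\label{divfree}
\dive\,(4\bar P+\bar Z-\bar e\,{\rm Id})=0\qquad\text{in }B_2.
\end{equation}
Since $(\nu/\ell)^3=\ell$, we have $\ell\int_{B_3}|\nabla^2v|^2\le C$. The function $(|\nabla v|-\delta\ell^{-1/3})_+$ vanishes outside the nonflat set, whose measure in $B_3$ tends to zero. The Sobolev-Poincar\'e inequality therefore gives $\ell\int_{B_3}|\nabla v|^2\to0$. For $X\in C_c^\infty(B_2;\R^n)$, formula \eqref{inner} now yields
\[
\Big|\int(4P+Z-e\,{\rm Id}):\nabla X\,dy\Big|\le C_X\,\ell\int_{B_2}\big(|\xi|+|\nabla^2v|\big)|\nabla v|\,dy\longrightarrow0,
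\]
which is \eqref{divfree}.

Let $\Sigma=\{g=0\}$ be a piece of a $C^1$ hypersurface, with $\nabla g\ne0$ and unit normal $\nn$. We test \eqref{divfree} with $t\chi(g/t)X$, where $\chi\in C^1_c(\R)$ and $\chi'(0)=1$, and let $t\to0$. We obtain $(4\bar P+\bar Z-\bar e\,{\rm Id})\nn=0$ on $\Sigma$, and hence
\begin{equation}\label{normal}
\bar e=4\bar P[\nn]+\bar Z[\nn]\qquad\text{as measures on }\Sigma.
\end{equation}

{\it Step 3}. By \eqref{bv}, $\hat v$ converges in $L^1(B_2)$ to some $\bar v\in BV(B_2)$. The composition of an admissible $\Psi$ with a truncation is admissible, so Lemma \ref{lower} gives
\begin{equation}\label{direc}
|D_\omega\Psi(\bar v)|\le\bar P[\omega]+\bar W_1\qquad\text{for every unit vector }\omega.
\end{equation}
The function $\Psi=\sigma t^{-1/2}\dist(\cdot,2t\Z)$ is admissible. By the chain rule \cite[Theorem 3.99]{AFP}, it multiplies the variation of the diffuse part of $D\bar v$ by $\sigma t^{-1/2}$. Letting $t\to0$, we see that this diffuse part vanishes.

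Thus the measure $\bar\lambda:=|D\Phi(\bar v)|$ is absolutely continuous with respect to $\HH$ and is concentrated on countably many $C^1$ hypersurfaces $\Sigma$, to which $D\bar v$ is normal. On each $\Sigma$ we take densities with respect to $\HH$. Using \eqref{direc} for a countable dense set of directions, we find
\[
\bar\lambda\le\bar P[\nn]+\bar W_1\le\bar e.
\]
The matrices $\bar P$ and $\bar Z$ are nonnegative, so \eqref{measures} and \eqref{normal} imply
\[
0\le2\bar d-\bar e\le4\big(\tr\bar P-\bar P[\nn]+\bar W_0\big)\le4(\bar e-\bar\lambda).
\]
Hence $\bar\lambda\le\bar\kappa$ on $\Sigma$, for both choices of $\kappa$. Since $\bar\kappa\ge0$, this holds on all of $B_2$. Consequently the limit of the left hand side of \eqref{contra} is at most the limit of $\int\psi\kappa$. This is a contradiction, because $E$ has a positive limit.
\end{proof}

The second lemma deals with the term $g''(u)\Theta$ in \eqref{outer}, at points where $u$ crosses a level $c$ more steeply than an optimal profile ending at $c$ would. The absolute value is outside the integral, and the constants do not depend on $\lambda$.

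\begin{Lemma}[{\bf Steep crossings}]\label{steep}
Let $n\le3$ and $K\ge1$. There are $K_1\ge4K$, $C$ and $\nu_0>0$, depending only on $K$, such that the following holds for $\nu<\nu_0$. Let $u\in C^\infty(\T)$, $c\in\R$ and $\lambda\in[\delta^2,K]$. Assume that
\begin{itemize}
\item[-] $\gamma\in C^\infty(\R)$ satisfies $|\gamma^{(m)}|\le\lambda^{1-m}$ for $0\le m\le3$, and $\gamma'=0$ outside $[c-8\lambda,c+8\lambda]$;
\item[-] either $U=\T$, or $n\le2$ and $U$ is an open set with $\nu^2|\nabla u|^2\le K\lambda$ on $\partial U$; if $n=2$, the set $\partial U$ consists of closed curves of diameter at least $\sqrt\nu$;
\item[-] $\cB$ is a Borel set such that, at all points outside $\cB$ within distance $\sqrt\nu$ of $U$,
\[
\nu^2|\nabla^2u|\le K,\qquad \nu^2|\nabla u|^2\le K\min\{1,|u-c|\}.
\]
\end{itemize}
Then
\[
\Big|\int_{U\cap\{\nu^2|\nabla u|^2>K_1\lambda\}}\gamma''(u)\,\Theta\,dx\Big|\le C\int_\cB e\,dx+C\nu\|\xi\|^2.
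\]
\end{Lemma}

\begin{proof}
We rescale by $x=\nu\sqrt\lambda\,y$ and $u=c+\lambda v$. We replace $\gamma$ by $\lambda^{-1}\gamma(c+\lambda\,\cdot)$, and keep the names $U$ and $\cB$. Set
\[
\hat e:=2\nu e=|\nabla^2v|^2+w(\sqrt\lambda|\nabla v|),\qquad \hat\xi:=\nu\lambda\xi.
\]
It is enough to prove that
\begin{equation}\label{goal}
\Big|\int_{U\cap\{|\nabla v|^2>K_1\}}\gamma''(v)\nabla^2v[\nabla v]\,dy\Big|\le C\int_\cB\hat e\,dy+C\int\hat\xi^2dy.
\end{equation}
At points outside $\cB$ within distance $2$ of $U$ we have
\begin{equation}\label{goodv}
|\nabla^2v|\le K,\qquad|\nabla v|^2\le K|v|,\qquad\hat e\le C.
\end{equation}
For a field $X=\theta\omega$, with $\theta$ scalar and $\omega$ a constant unit vector, \eqref{inner} gives
\begin{equation}\label{innerv}
\Big|\int\partial_\omega v\;\nabla^2v:\nabla^2\theta\Big|\le C\int\hat e\,|\nabla\theta|+\int|\hat\xi|\,|\theta|\,|\nabla v|.
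\end{equation}
The rest of the proof consists of five steps.

\smallskip
{\it Step 1: a covering}. Fix $r_*\in(0,1]$ with $K^2|B_1|r_*^4\le1/2$. Let $r(y)$ be the largest $r\le r_*$ such that
\[
r^{4-n}\int_{B_r(y)}|\nabla^2v|^2\le1.
\]
This function is positive and $1$-Lipschitz. Choose a maximal family of disjoint balls $B_{r_j/40}(y_j)$ in the rescaled torus, where $r_j:=r(y_j)$. The family is finite, and the balls $B_{r_j/8}(y_j)$ cover the torus. The balls $Q_j:=B_{r_j/2}(y_j)$ have bounded overlap, and two of them which meet have comparable radii. There is a partition of unity $\zeta_j\in C_c^\infty(\frac12Q_j)$ with $|\nabla^m\zeta_j|\le Cr_j^{-m}$ for $m\le2$. We insert it in \eqref{goal}, and from now on consider only the indices for which $Q_j$ meets both $U$ and $\{|v|\le8\}$.

Let $p_j$ be the mean of $\nabla v$ on $Q_j$. The mean of $|\nabla v-p_j|^2$ on $Q_j$ is at most $Cr_j^{-2}$. Since $H^2\subset L^\infty$ for $n\le3$, on $Q_j$ the function $v$ differs by at most $C$ from an affine function with gradient $p_j$. Hence $|v|\le C+|p_j|$ on $Q_j$, and by \eqref{goodv}
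\begin{equation}\label{goodgrad}
|\nabla v|^2\le K(C+|p_j|)\qquad\text{on }Q_j\setminus\cB.
\end{equation}
We call $j$ \emph{regular} if $r_j=r_*$ and $|p_j|\le K_2$, and \emph{tall} if $r_j|p_j|>K_3$. The constants $K_2\le K_3$ will be large, depending on $K$. A tall index is not regular.

\smallskip
{\it Step 2: packing}. We claim that
\begin{equation}\label{pack}
\sum_{j\text{ not regular}}r_j^{n-4}\le C\int_\cB\hat e.
\end{equation}
Suppose first that $r_j=r_*$ and $|p_j|>K_2$. If $K_2$ is large, then $|\nabla v|\ge|p_j|/2\ge1$ on at least half of $Q_j$. These points belong to $\cB$ by \eqref{goodgrad}, and $\hat e\ge w(\delta)\ge1/2$ there. This accounts for such indices.

If $r_j<r_*$, then $\int_{2Q_j}|\nabla^2v|^2=r_j^{n-4}$. By \eqref{goodv} and the choice of $r_*$,
\[
r_j^{n-4}\le2\int_{2Q_j\cap\cB}\hat e.
\]
Go through these balls $2Q_j$ in order of increasing radius, and select each one which is disjoint from those already selected. Every $2Q_j$ meets a selected $2Q_i$ with $r_i\le r_j$. For given $i$ and $m\ge0$, there are at most $C$ such $j$ with $2^m\le r_j/r_i<2^{m+1}$. Since $n<4$, the sum of $r_j^{n-4}$ over all $j$ associated with $i$ is at most $Cr_i^{n-4}$. This proves \eqref{pack}.

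\smallskip
{\it Step 3: balls which are not tall}. Let $j$ be regular. If $K_1$ is large, the function $\varphi:=(|\nabla v|-\frac12\sqrt{K_1})_+$ vanishes on at least half of $Q_j$, and also on $Q_j\setminus\cB$ by \eqref{goodgrad}. By the embedding $H^1\subset L^4$,
\[
\int_{Q_j\cap\{|\nabla v|^2>K_1\}}|\nabla^2v|\,|\nabla v|^2\le4\|\nabla^2v\|_{L^2(Q_j)}\|\varphi\|_{L^4(Q_j)}^2\le C\int_{Q_j}|\nabla\varphi|^2\le C\int_{Q_j\cap\cB}\hat e.
\]
For any $j$ which is not tall, the same embedding and scaling give
\begin{equation}\label{nottall}
\int_{Q_j}|\nabla^2v|\big(|\nabla v|^2+r_j^{-1}|\nabla v|\big)\le Cr_j^{n-4}.
\end{equation}
In view of \eqref{pack}, only the tall indices remain to be considered in \eqref{goal}.

If $j$ is tall and $K_3$ is large, then $\frac12Q_j$ does not meet $\partial U$. Indeed, for $n=1$ we have $|\nabla v-p_j|\le C/r_j$ on all of $Q_j$. For $n=2$ the same holds on some circle centered at $y_j$ and contained in $Q_j\setminus\frac12Q_j$, and a curve of $\partial U$ meeting $\frac12Q_j$ would cross this circle. Since $|\nabla v|^2\le K$ on $\partial U$, in both cases we would get $r_j|p_j|\le C+\sqrt K$. It is thus enough to consider the set $\mathcal T$ of tall indices with $\frac12Q_j\subset U$.

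\smallskip
{\it Step 4: an inner variation in a tall ball}. We claim that, for $j\in\mathcal T$,
\begin{equation}\label{tall}
\Big|\int\nabla^2v:\nabla^2\big(\zeta_j\gamma(v)\big)\Big|\le Cr_j^{n-4}+C\int_{Q_j\cap\cB}\hat e+C\int_{Q_j}\hat\xi^2.
\end{equation}
Dilate $Q_j$ to the unit ball, without changing the values of $v$, and write $\zeta$ for $\zeta_j$. Then $v$ is the sum of an affine function with gradient $p\omega$, where $|\omega|=1$ and $p>K_3/2$, and of a function $z$ with $\|z\|_{H^2(B_1)}\le C$. Let $\tilde z$ be the convolution of $z$ with an even mollifier at scale $1/p$, and put $\tilde v:=v-z+\tilde z$. Since $n\le3$, on $B_{1/2}$ we have
\begin{equation}\label{moll}
\begin{gathered}
p^2\|z-\tilde z\|_{L^2}+p\|\nabla(z-\tilde z)\|_{L^2}+\|\nabla(z-\tilde z)\|_{L^4}+\|\nabla^2\tilde z\|_{L^2}+p^{-1}\|\nabla^3\tilde z\|_{L^2}\le C,\\
|\nabla\tilde z|\le Cp^{3/4},\qquad|\nabla^2\tilde z|\le Cp^{3/2},\qquad|\nabla^3\tilde z|\le Cp^{5/2}.
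\end{gathered}
\end{equation}
If $K_3$ is large, then $a:=\partial_\omega\tilde v\ge p/2$ and $|\nabla\tilde v|\le2p$. The function $\theta:=\zeta\gamma(\tilde v)/a$ therefore satisfies
\[
|\theta|\le C/p,\qquad|\nabla\theta|\le C,\qquad|\nabla^2\theta|\le Cp.
\]
We decompose
\[
\nabla^2(\zeta\gamma(v))-\partial_\omega v\,\nabla^2\theta
=\nabla^2\big(\zeta(\gamma(v)-\gamma(\tilde v))\big)+\big(\nabla^2(a\theta)-a\nabla^2\theta\big)+\partial_\omega(\tilde z-z)\nabla^2\theta.
\]
Each of the three terms on the right is pointwise bounded by a constant times
\[
|\nabla^2z|+|\nabla^2\tilde z|+p^{-1}|\nabla^3\tilde z|+p^2|z-\tilde z|+p|\nabla(z-\tilde z)|+|\nabla(z-\tilde z)|^2.
\]
By \eqref{moll}, the left hand side is bounded in $L^2(B_1)$, independently of $p$. So is $\theta\,\nabla v$.

We now return to $Q_j$, multiplying $\theta$ by the radius of $Q_j$ so that its gradient remains bounded. By \eqref{innerv}, the left hand side of \eqref{tall} is at most
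\[
Cr_j^{n-4}+C\int_{Q_j}\hat e+Cr_j^{n/2}\|\hat\xi\|_{L^2(Q_j)}.
\]
This gives \eqref{tall}, because $r_j\le1$ and $\hat e\le C$ on $Q_j\setminus\cB$.

\smallskip
{\it Step 5: summation}. Let $\zeta_*:=\sum_{j\in\mathcal T}\zeta_j$. Then
\begin{align*}
\zeta_*\gamma''(v)\nabla^2v[\nabla v]={}&\nabla^2v:\nabla^2(\zeta_*\gamma(v))-\zeta_*\gamma'(v)|\nabla^2v|^2\\
&-\gamma(v)\nabla^2v:\nabla^2\zeta_*-2\gamma'(v)\,\nabla^2v\,\nabla v\cdot\nabla\zeta_*.
\end{align*}
The integral of the first term on the right is estimated by \eqref{tall}. The integrals of the second and third are at most $C\sum_{\mathcal T}r_j^{n-4}$ in modulus. Since the $\zeta_j$ form a partition of unity, the last term can be nonzero only at points which lie both in some $Q_j$, $j\in\mathcal T$, and in some $Q_i$ which is not tall. Each $Q_j$ meets at most $C$ such balls, of comparable radius, so \eqref{nottall} gives the same bound for this term. Finally, restricting the integral of the left hand side to $\{|\nabla v|^2>K_1\}$ changes it by at most
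\[
K_1\sum_{\mathcal T}\int_{Q_j}|\nabla^2v|\le C\sum_{\mathcal T}r_j^{n-4}.
\]
Now \eqref{goal} follows from \eqref{pack}.
\end{proof}

\section{Stability and convergence}\label{secconv}

We fix a nonconstant plateau function $u^0$ and use the notation of Section \ref{subplat}. Let $\Pi$ be the orthogonal projection of $L^2(\T)$ onto $V$, and let $\cK\subset V_*$ be compact. Choose $M$ such that $2/M\le s_j-s_i\le M/2$ for all $s\in\cK$ and $(i,j)\in\cI$, and let $K$ be given by Lemma \ref{profile}. In this section constants depend only on $\Gamma$ and $\cK$.

We take $r_0\in(0,1/4)$ so small that the normal coordinates $(y,t)\mapsto y+t\nn(y)$ are a diffeomorphism for $y\in\Gamma$ and $|t|\le4r_0$, with Jacobian in $[1/2,2]$. The Jacobian differs from $1$ by at most $C_\Gamma|t|$. We also require that $2r_0C_\Gamma C\le1/2$, where $C$ is the constant in \eqref{pb}. The normal $\nn$ points towards the higher plateau, and $N_{ij}$ denotes the $2r_0$-neighbourhood of $\Gamma_{ij}$.

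We say that $u\in C^\infty(\T)$ has \emph{excess at most $\rho$} if
\[
\Pi u\in\cK,\qquad\|u-\Pi u\|^2\le\rho,\qquad F_\nu(u)\le f(\Pi u)+\rho.
\]

\begin{Proposition}[{\bf Stability}]\label{stab}
There are $\rho_0\in(0,1/2)$, $K_0$ and $C$ with the following properties. If $u$ has excess at most $\rho_0$, then
\begin{equation}\label{coerc}
F_\nu(u)\ge f(\Pi u)-K_0\|u-\Pi u\|^2-o(1).
\end{equation}
If $u$ has excess at most $\rho\in(0,\rho_0]$, and $\nu$ is small depending on $\rho$, there is $c\in V_*$ such that $c_j-c_i\in[1/M,M]$ for all $(i,j)\in\cI$, and
\begin{gather}
\int_{\T}\big(|u-c|^{1/2}+|u-c|+|u-c|^2\big)+\int_{\T\setminus\bigcup N_{ij}}e\le C\rho,\label{s1}\\
\int_{N_{ij}}e\le\sigma A_{ij}\sqrt{c_j-c_i}+C\rho.\label{s2}
\end{gather}
Moreover, for every $\eta>0$, the sets $G_{ij}:=N_{ij}\cap G(c_i,c_j,\eta)$ and $\cB:=\T\setminus\bigcup_\cI G_{ij}$ satisfy
\begin{equation}\label{s3}
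\int_\cB e\le C(\rho+\sqrt\eta).
\end{equation}
\end{Proposition}

\begin{proof}
Put $b:=\|u-\Pi u\|^2$. The set $E_i':=\{x\in E_i:\dist(x,\Gamma)\ge3r_0\}$ is compact and connected. Let $c_i$ be a median of $u$ on $E'_i$. Then $\|c-\Pi u\|^2+\|u-c\|^2\le Cb$, so the jumps of $c$ are as required if $\rho_0$ is small.

By the coarea formula, we can choose $r\in(r_0,2r_0)$ such that on $\Sigma_r:=\{\dist(\cdot,\Gamma)=r\}$ we have $\int_{\Sigma_r}|u-c|^2\le Cb$, and the nonflat points have $\HH$-measure $o(1)$. Let $\Gamma'$ be the set of $y\in\Gamma$ for which both points $y\pm r\nn(y)$ are flat. Let $S$ be the union of the segments joining these pairs of points. For $y\in\Gamma'\cap\Gamma_{ij}$, Lemma \ref{profile} with $\alpha=c_i$ and $\beta=c_j$ defines $E,\tau,D,\mu$ as functions of $y$. We set
\[
O:=\int_{\T\setminus S}e,\qquad X:=O+\int_{\Gamma'}D,
\]
and note that $\int_{\Gamma'}(\tau^4+\mu)\le Cb$.

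\smallskip
{\it Step 1}. We show that
\begin{equation}\label{poinc}
\int_{\Gamma'}\tau+\int_{\T}|u-c|^{1/2}\le C(X+b)+o(1).
\end{equation}
Since $|u-c|^{1/2}$ is bounded in $L^4(\T)$ and in $L^4(\Sigma_r)$, sets of measure $o(1)$ contribute $o(1)$ to the integrals below. In particular we may disregard segments with a nonflat endpoint.

Let $B$ be a ball contained in $\{\dist(\cdot,\Gamma)>2r_0\}$. Applying \eqref{osc} to all segments in $B$, we get
\[
\int_B\int_B|u(x)-u(x')|^{1/2}\,dx\,dx'\le C\int_Be+o(1).
\]
We cover $E_i'$ by finitely many such balls with connected union. The triangle inequality and the definition of $c_i$ then give $\int_{E_i'}|u-c_i|^{1/2}\le CO+o(1)$. Next we apply \eqref{osc} to the normal segments which join a point at distance $t\in[r,3r_0]$ from $\Gamma$ to the points at distance $t'\in(3r_0,4r_0)$ on the same side, and we average in $t'$. We obtain
\[
\int_{\Sigma_r}|u-c|^{1/2}+\int_{\T\setminus S}|u-c|^{1/2}\le CO+o(1).
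\]
On $S$ we use \eqref{pc}, and \eqref{poinc} follows.

\smallskip
{\it Step 2}. By \eqref{pa}, \eqref{pb} and the choice of $r_0$,
\[
F_\nu(u)\ge O+\int_{\Gamma'}\Big(E-C_\Gamma\int_{-r}^r|t|\,e\,dt\Big)\ge f(c)+\frac X2-C\int_{\Gamma'}\tau^2-Cb-o(1).
\]
Since $\Pi u-c=\Pi(u-c)$, we also have $|f(c)-f(\Pi u)|\le C\int|u-c|$. For $\theta>0$, the elementary inequality $t^2\le\theta t+\theta^{-2}t^4$, valid for $t\ge0$, and \eqref{poinc} give
\[
\int_{\Gamma'}\tau^2+\int_{\T}|u-c|\le C\theta X+C_\theta\,b+o(1).
\]
Taking $\theta$ small, we conclude that
\[
F_\nu(u)\ge f(\Pi u)+\frac X4-K_0b-o(1).
\]
This proves \eqref{coerc}. If the excess is at most $\rho$ and $\nu$ is small, it also gives $X\le C\rho$. Then \eqref{s1} follows from \eqref{poinc}, \eqref{s2} from \eqref{pb} and the definition of $D$, and \eqref{s3} from \eqref{pd} and \eqref{poinc}.
\end{proof}

We now assume that one of the following conditions holds:
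\begin{itemize}
\item[(i)] $n\le2$;
\item[(ii)] $n=3$ and $u^0$ is ordered;
\item[(iii)] $n$ is arbitrary and $u^0$ has two plateaus.
\end{itemize}

\begin{Proposition}[{\bf First variation}]\label{firstvar}
Assume {\rm(i)}, {\rm(ii)} or {\rm(iii)}. After decreasing $\rho_0$, there is $C$ with the following property. Let $\rho\in(0,\rho_0]$ and $\Lambda>0$, and let $\nu$ be small depending on $\rho$ and $\Lambda$. If $u$ has excess at most $\rho$ and $\|\xi\|\le\Lambda$, then
\[
\|\Pi\xi-\nabla f(\Pi u)\|\le C\rho|\log\rho|+C\sqrt\rho\,\|\xi-\nabla f(\Pi u)\|.
\]
\end{Proposition}

\begin{proof}
Let $c$ be given by Proposition \ref{stab}. We take $\eta:=C_2\rho^2$, with $C_2$ to be chosen in Step 1. Then $\int_\cB e\le C\rho$ by \eqref{s3}.

\smallskip
{\it Step 1: the test function}. In cases (ii) and (iii) we set $U_{ij}:=\T$ and $C_2:=1$. In case (i), by \eqref{s1} there is $r'\in(2r_0,3r_0)$ such that
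\[
\int_{\{\dist(\cdot,\Gamma)=r'\}}\big(e+|u-c|^{1/2}\big)\,d\HH\le C\rho,
\]
and we let $U_{ij}$ be the $r'$-neighbourhood of $\Gamma_{ij}$. Each component of $\partial U_{ij}$ is a point, or a closed curve whose length and diameter lie between $1/C$ and $C$. By \eqref{ZW} it contains a flat point. Hence \eqref{osc} shows that, if $C_2$ is large,
\begin{equation}\label{cut}
|u-c|+\nu^2|\nabla u|^2<\eta/2\qquad\text{on }\partial U_{ij}.
\end{equation}

Fix $(i,j)\in\cI$ and write $\alpha=c_i$, $\beta=c_j$, $h=\beta-\alpha$. Let $\chi$ be a smooth function with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,+\infty)$. For $m\ge0$ put $\lambda_m:=2^{-m}h/8$ and
\[
g_m(t):=\begin{cases}\alpha+(t-\alpha)\,\chi\big((t-\alpha)/\lambda_m\big)&\text{if }t\le(\alpha+\beta)/2,\\[2pt]
\beta-(\beta-t)\,\chi\big((\beta-t)/\lambda_m\big)&\text{if }t\ge(\alpha+\beta)/2.\end{cases}
\]
If $\rho_0$ is small, there is $N\ge1$ with $\eta/2<\lambda_N\le\eta$, and $N\le C|\log\rho|$. We define $g_{ij}:=g_N$ in cases (i) and (ii), and $g_{ij}(t):=t$ in case (iii). In all cases $|g_{ij}'|\le C$, and
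\begin{equation}\label{gprime}
1_{U_{ij}}\,g_{ij}'(u)=1_{G_{ij}},\qquad 1_{U_{ij}}\,g_{ij}''(u)=0\qquad\text{outside }\cB.
\end{equation}
In case (ii) we use here that the intervals $(c_i,c_j)$, $(i,j)\in\cI$, are disjoint.

Let $a\in V$ with $\|a\|\le1$, and put $\varphi_{ij}:=\frac{a_j-a_i}{c_j-c_i}\,(g_{ij}(u)-c_i)$. In cases (ii) and (iii) we number the plateaus by increasing height and set $\varphi:=a_1+\sum_\cI\varphi_{ij}$. In case (i) we set $\varphi:=a_i+\varphi_{ij}$ on each $U_{ij}$ and $\varphi:=a$ elsewhere; this function is smooth by \eqref{cut}. In all cases $|\varphi-a|\le C|u-c|$, and \eqref{outer} gives
\begin{equation}\label{tested}
\langle\xi,\varphi\rangle=\sum_{(i,j)\in\cI}\frac{a_j-a_i}{c_j-c_i}\int_{U_{ij}}\big(g_{ij}'(u)\,d+g_{ij}''(u)\,\Theta\big).
\end{equation}
In the next two steps $(i,j)$ is fixed and $U:=U_{ij}$.

\smallskip
{\it Step 2: the main term}. Let $\zeta$ be a fixed smooth cutoff function, equal to $1$ on $N_{ij}$ and supported within distance $3r_0$ of $\Gamma_{ij}$. Let $Y:=\zeta\nn$, where $\nn$ is extended constantly along the normals. With $\Phi$ as in Lemma \ref{equi}, estimates \eqref{s1} and \eqref{s2} give
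\[
\int Y\cdot\nabla\Phi(u)=-\int\Phi(u)\dive Y\ge\sigma A_{ij}\sqrt h-C\rho,\qquad \int\zeta e\le\sigma A_{ij}\sqrt h+C\rho.
\]
The two inequalities of Lemma \ref{equi} then bound $\int\zeta d$ from below and from above by $\frac\sigma2A_{ij}\sqrt h$, up to an error $C\rho$. By \eqref{gprime}, we have $\zeta=1_Ug'_{ij}(u)$ outside $\cB$. Since $d\le2e$, we obtain
\begin{equation}\label{mainterm}
\Big|\int_Ug_{ij}'(u)\,d-\frac\sigma2A_{ij}\sqrt h\Big|\le C\rho.
\end{equation}

{\it Step 3: the cubic term}. We claim that
\begin{equation}\label{cubic}
\Big|\int_Ug_{ij}''(u)\,\Theta\Big|\le C\rho|\log\rho|.
\end{equation}
There is nothing to prove in case (iii). In the other cases, $U$ and $\cB$ satisfy the assumptions of Lemma \ref{steep} for both levels $\alpha$ and $\beta$ and for all $\lambda=\lambda_m$, $0\le m\le N$, with $(K+1)M$ in place of $K$. In case (i) this follows from \eqref{good} and \eqref{cut}. In case (ii) it follows from \eqref{good}, because neither level lies in any of the open intervals $(c_{i'},c_{j'})$, $(i',j')\in\cI$.

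Let $K_1$ be given by that lemma, and set $S_m:=U\cap\{\nu^2|\nabla u|^2>K_1\lambda_m\}$. These sets increase with $m$. Omitting the argument $u$, we have
\begin{equation}\label{tele}
\begin{aligned}
\int_Ug_N''\Theta={}&\int_{S_0}g_0''\Theta+\sum_{m=1}^N\int_{S_m}(g_m-g_{m-1})''\Theta\\
&+\sum_{m=1}^N\int_{S_m\setminus S_{m-1}}g_{m-1}''\Theta+\int_{U\setminus S_N}g_N''\Theta.
\end{aligned}
\end{equation}
Up to a constant factor, $g_0-\alpha$ is a function $\gamma$ as in Lemma \ref{steep}, with level $\alpha$ and $\lambda=\lambda_0$. Likewise $g_m-g_{m-1}$ is the sum of two such functions, with levels $\alpha$ and $\beta$ and $\lambda=\lambda_m$. So each integral on the right in the first line of \eqref{tele} has modulus at most $C\rho+C\nu\Lambda^2\le C\rho$.

The integrands in the second line vanish outside $\cB$. For the last one this is \eqref{gprime}. For the others, $g_{m-1}''(u)\ne0$ implies $0<\min\{u-\alpha,\beta-u\}\le4\lambda_m$, and on $S_m$ this is incompatible with \eqref{good}, because $K_1\ge4K$. Moreover, let $q:=\nu|\nabla u|$. On $U\setminus S_m$, the concavity of $w$ in $q^2$ gives $w(q)\ge q^2/(2K_1\lambda_m)$. Hence, on this set,
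\[
|g_m''(u)\Theta|\le C\nu|\nabla^2u|\,\frac{q^2}{\lambda_m}\le C\nu|\nabla^2u|\sqrt{w(q)}\le Ce.
\]
Thus each integral in the second line of \eqref{tele} also has modulus at most $C\rho$. Since $N\le C|\log\rho|$, we have proved \eqref{cubic}.

\smallskip
{\it Step 4: conclusion}. By \eqref{tested}, \eqref{mainterm} and \eqref{cubic},
\[
|\langle\xi,\varphi\rangle-\langle\nabla f(c),a\rangle|\le C\rho|\log\rho|.
\]
Put $\bar\xi:=\nabla f(\Pi u)$. By \eqref{s1} we have $\|\nabla f(c)-\bar\xi\|\le C\rho$, $\int|\varphi-a|\le C\rho$ and $\|\varphi-a\|\le C\sqrt\rho$. As $\bar\xi$ is a bounded function, the assertion follows from the identity
\[
\langle\xi-\bar\xi,a\rangle=\big(\langle\xi,\varphi\rangle-\langle\bar\xi,a\rangle\big)+\langle\bar\xi,a-\varphi\rangle+\langle\xi-\bar\xi,a-\varphi\rangle.\qedhere
\]
\end{proof}

We can now prove our main result.

\begin{Theorem}[{\bf Convergence}]\label{main}
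Let $u^0$ be a plateau function on $\T$, and assume {\rm(i)}, {\rm(ii)} or {\rm(iii)}. Let $(u^0_\nu)$ be well prepared for $u^0$. Let $u_\nu$ be the solution of \eqref{flow} with initial datum $u_\nu^0$, and let $\bar u$ be the plateau evolution of $u^0$. Then
\[
\lim_{\nu\to0^+}\ \sup_{t\ge0}\|u_\nu(t)-\bar u(t)\|=0,\qquad \lim_{\nu\to0^+}F_\nu(u_\nu(t))=\cF(\bar u(t))\quad\text{for all }t\ge0,
\]
and $\partial_tu_\nu\to\partial_t\bar u$ strongly in $L^2((0,+\infty)\times\T)$.
\end{Theorem}

\begin{proof}
If $u^0$ is constant, the statement follows from \eqref{dissip}. Otherwise, let $T_1$ be the first collision time of $\bar u$ and fix $T\in(0,T_1)$. Let $\cK\subset V_*$ be a compact neighbourhood in $V$ of $\bar u([0,T])$. We decrease $\rho_0$ so that $\|u-\bar u(t)\|^2\le\rho_0$ implies $\Pi u\in\cK$, for $t\le T$. Define the continuous function
\[
\cR(t):=F_\nu(u_\nu(t))-f(\Pi u_\nu(t))+(K_0+1)\|u_\nu(t)-\bar u(t)\|^2.
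\]
By assumption, $\limsup_{\nu\to0^+}\cR(0)\le0$.

\smallskip
{\it Step 1: a differential inequality}. Let $m$ be an integer such that $\rho:=2^{1-m}<\rho_0$. Let $t_m$ be the first time in $[0,T]$ at which $\cR\ge2^{-m}$ or $\|u_\nu-\bar u\|^2\ge\rho_0$, and $t_m:=T$ if there is none. Take $\nu$ small, depending on $m$. Since $\|u_\nu-\Pi u_\nu\|\le\|u_\nu-\bar u\|$, inequality \eqref{coerc} gives
\begin{equation}\label{Rbelow}
\|u_\nu-\bar u\|^2\le\cR+o(1)\le\rho\qquad\text{on }[0,t_m].
\end{equation}
Hence $u_\nu$ has excess at most $\rho$ on $[0,t_m]$, and $\cR(t_m)=2^{-m}$ if $t_m<T$.

Put $\bar\xi:=\nabla f(\Pi u_\nu)$ and $z:=\|\xi-\bar\xi\|$. On $(0,t_m)$ we have
\begin{align*}
\cR'&=-\|\xi\|^2+\langle\bar\xi,\xi\rangle-2(K_0+1)\langle u_\nu-\bar u,\xi-\nabla f(\bar u)\rangle\\
&\le-z^2+C\|\Pi\xi-\bar\xi\|+C\sqrt\rho\,z+C\rho.
\end{align*}
Since $\|\Pi\xi-\bar\xi\|\le z$, the right hand side is negative when $z$ exceeds a fixed constant. At the other times $\|\xi\|$ is bounded, and Proposition \ref{firstvar} applies. In both cases,
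\begin{equation}\label{osgood}
\cR'\le C\rho|\log\rho|\le Cm\,2^{-m}\qquad\text{on }(0,t_m),
\end{equation}
with $C$ independent of $m$.

\smallskip
{\it Step 2: convergence before the first collision}. Suppose that, for some $m_0$, we have $t_{m_0}<T$ along a sequence $\nu\to0^+$. Fix $m_1>m_0$. For $\nu$ small in this sequence and $m_0\le m\le m_1$, the function $\cR$ rises from $2^{-m-1}$ to $2^{-m}$ between $t_{m+1}$ and $t_m$. By \eqref{osgood},
\[
T\ge\sum_{m=m_0}^{m_1}(t_m-t_{m+1})\ge\frac1C\sum_{m=m_0}^{m_1}\frac1m,
\]
which is false for $m_1$ large. Hence, for every $m$, we have $t_m=T$ when $\nu$ is small. By \eqref{Rbelow}, both $\cR$ and $\|u_\nu-\bar u\|$ tend to zero uniformly on $[0,T]$. Therefore $F_\nu(u_\nu)\to\cF(\bar u)$ on $[0,T]$ as well.

\smallskip
{\it Step 3: collisions}. By \eqref{dissip}, $\|u_\nu(t)-u_\nu(t')\|^2\le F_\nu(u^0_\nu)|t-t'|$. Letting $T\uparrow T_1$, we see that $u_\nu\to\bar u$ in $L^2$, uniformly on $[0,T_1]$. Since the energy is nonincreasing,
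\[
\limsup_{\nu\to0^+}F_\nu(u_\nu(T_1))\le\lim_{T\uparrow T_1}\cF(\bar u(T))=\cF(\bar u(T_1)).
\]
Thus $(u_\nu(T_1))$ is well prepared for $\bar u(T_1)$. This function has fewer plateaus than $u^0$, and either is constant or satisfies the same condition among (i)--(iii). The first two assertions follow by induction on the number of plateaus. Finally, $\partial_tu_\nu$ converges weakly to $\partial_t\bar u$, and
\[
\limsup_{\nu\to0^+}\int_0^\infty\|\partial_tu_\nu\|^2dt\le\cF(u^0)=\int_0^\infty\|\partial_t\bar u\|^2dt,
\]
so the convergence is strong.
\end{proof}

The theorem itself provides examples which show the need for its main assumptions.

\begin{Proposition}[{\bf Sharpness}]\label{sharp}
\begin{itemize}
\item[]
\item[\rm(a)] Let $n\ge3$, and let $A\subset\T$ be the union of two disjoint closed balls with different radii. There is a well prepared family for $1_A$ whose solutions converge to a limit different from the plateau evolution of $1_A$.
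\item[\rm(b)] Let $n=1$, and let $\bar u$ be the plateau evolution of $u^0=1_{(0,1/2)}$. There are data $u_\nu^0\to u^0$ in $L^2$, with bounded energies, whose solutions converge to $\bar u(\sqrt2\,t)$.
\end{itemize}
\end{Proposition}

\begin{proof}
(a) Join the two balls by a tube of radius $1/k$ and smooth the corners. We obtain smooth connected sets $A_k$, with connected complement, such that $1_{A_k}\to1_A$ in $L^2$. Since $n\ge3$, we can also arrange that $\HH(\partial A_k)\to\HH(\partial A)$. Solving \eqref{ode} for two plateaus, we see that the plateau evolutions of $1_{A_k}$ converge, uniformly in time, to
\[
|A|+\Big(1-\frac{3\sigma\,\HH(\partial A)}{4|A|(1-|A|)}\,t\Big)_+^{2/3}\big(1_A-|A|\big).
\]
Apply case (iii) of Theorem \ref{main} to each $1_{A_k}$, and let $k=k(\nu)$ tend to infinity slowly enough. This gives a well prepared family for $1_A$ whose solutions have the above limit, in which the two balls keep the same height. In the plateau evolution of $1_A$, instead, a ball of radius $R$ starts with velocity $-\sigma n/(2R)$.

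(b) Insert in $u^0$ two plateaus of height $1/2$ and width $1/k$, centered at the two jumps. By symmetry they do not move under \eqref{ode}. Each jump $h$ is replaced by two jumps $h/2$, so the flux into each large plateau is multiplied by $\sqrt2$. We conclude by case (i) of Theorem \ref{main} and the same diagonal argument.
\end{proof}

\begin{Remark}\rm
The smoothness of $\Gamma$ is essential for \eqref{coerc}. In the plane, rounding a corner at scale $r$ lowers $\cF$ by an amount of order $r$, while the squared $L^2$ distance is only of order $r^2$. Our argument therefore does not cover jump sets with corners or triple junctions. We also leave open the case of more than two ordered plateaus in dimension $n\ge4$, where the only missing ingredient is Lemma \ref{steep}.
\end{Remark}

\end{document}
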